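# A short proof of the Leibniz rule for the Dirichlet and Neumann Laplacians on a half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Iwabuchi's fractional Leibniz rule on the half space, for the full range of exponents. The homogeneous estimates use only the Hardy–Littlewood maximal theorem and the upper Littlewood–Paley inequality. Even the whole-space Kato–Ponce inequality is not assumed. The main step is a pointwise estimate that gives a Hardy inequality for the product of two odd functions. The sharp Dirichlet range $0<s<2+1/p$ is the range of convergence of one beta integral.

## 1. Introduction

Let $n\ge1$, and let $A_D$ and $A_N$ be the Dirichlet and Neumann Laplacians on $\mathbb R^n_+=\{(x',x_n):x_n>0\}$. For $A=A_D$ or $A_N$, the spaces $\dot H^s_q(A)$ and $H^s_q(A)$ have norms $\|A^{s/2}f\|_q$ and $\|(1+A)^{s/2}f\|_q$. Their definitions are recalled in Section 4. Throughout,
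$$
1<p,p_1,p_4<\infty,\qquad 1<p_2,p_3\le\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}.
$$

**Theorem** (Iwabuchi [I, Theorem 1.2]). *Let $A=A_D$ and $0<s<2+1/p$, or let $A=A_N$ and $s>0$. If $f\in\dot H^s_{p_1}(A)\cap L^{p_3}$ and $g\in L^{p_2}\cap\dot H^s_{p_4}(A)$, then $fg\in\dot H^s_p(A)$ and*
$$
\|fg\|_{\dot H^s_p(A)}\le C\Big(\|f\|_{\dot H^s_{p_1}(A)}\|g\|_{p_2}+\|f\|_{p_3}\|g\|_{\dot H^s_{p_4}(A)}\Big),
$$
*with $C$ independent of $f$ and $g$. The same holds with $H$ in place of $\dot H$.*

The Dirichlet estimate fails for $s\ge2+1/p$ [I, Theorem 1.3]. We reprove this in Section 5.

### Previous work

On $\mathbb R^n$ the estimate is the Kato–Ponce inequality [KP, GO], and the Neumann case follows by even reflection. In the Dirichlet case, let $F,G$ be the odd extensions of $f,g$. The odd extension of $fg$ is $\operatorname{sgn}(x_n)FG$, and the difficulty is the discontinuous factor.

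The proof in [I] is the only proof of the full statement that I know. It quotes the Kato–Ponce inequality and then has three stages.

1. It proves the homogeneous form of the Shamir–Strichartz theorem (see [Str]): $\operatorname{sgn}x_n$ is a multiplier on $\dot H^s_p(\mathbb R^n)$ for $0<s<1/p$. This uses paraproducts, a one-dimensional product estimate, Sobolev embedding, a Fourier multiplier theorem and weak compactness.
2. For $2\le s<2+1/p$, it commutes $\Delta$ with the sign, using smoothing and Green's formula.
3. It reaches $0<s<2$ by a second paraproduct decomposition and complex interpolation.

Lindemulder, Meyries and Veraar [LMV] gave a simpler proof of the multiplier theorem, using the singular integral form of the fractional Laplacian and Hardy-type inequalities. This would shorten only the first stage.

Another route starts from the description of the spaces by boundary conditions, due to Seeley [Se]; see [Ga] for homogeneous spaces on the half space. That theory rests on the same multiplier theorem, on traces and on interpolation, and it has exceptional orders such as $s=1/p$.

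Outside a convex obstacle, Killip, Visan and Zhang [KVZ] compare the Dirichlet and Euclidean Sobolev norms up to a Hardy term. They control that term by linear Hardy inequalities. Their product rule requires, among other conditions, $s<1+\min(1/p_1,1/p_4)$.

### What is new

The theorem is Iwabuchi's, and the contribution here is the proof. Its new step is a direct proof of the bilinear Hardy inequality
$$
\big\||x_n|^{-s}FG\big\|_p\lesssim\|(-\Delta)^{s/2}F\|_{p_1}\|G\|_{p_2}+\|F\|_{p_3}\|(-\Delta)^{s/2}G\|_{p_4}
$$
for odd $F,G$ and all $0<s<2+1/p$. Together with a pointwise commutator bound, this replaces all three stages above. No pointwise multiplier theorem, trace theorem, Sobolev embedding or interpolation of function spaces is used, and there are no cases in $s$.

The other ideas are known. Reflection is used in [I]. Bounding the effect of the boundary by a Hardy term follows [KVZ] and [LMV]. Formula (2) below is a continuous paraproduct decomposition in the tradition of Bony and Coifman–Meyer; see [BCF] for a semigroup version. Step 1 is the usual square function argument, included so that no product estimate has to be quoted.

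## 2. Notation and quoted results

Write $\Lambda=(-\Delta)^{1/2}$ on $\mathbb R^n$, $\langle U,V\rangle=\int UV$, $k_t=t^{-n}k(\cdot/t)$ and $\sigma(x)=\operatorname{sgn}x_n$. "Odd" and "even" refer to the variable $x_n$.

Let $\mathcal S_0$ be the space of functions whose Fourier transform lies in $C_c^\infty(\mathbb R^n\setminus\{0\})$. It is dense in $L^q$ for $1<q<\infty$. For such $q$ and for $U\in L^1+L^\infty$, the statement $\Lambda^sU=V\in L^q$ means, as usual, that
$$
\langle U,\Lambda^s\zeta\rangle=\langle V,\zeta\rangle\qquad\text{for all }\zeta\in\mathcal S_0 .
$$
The function $V$ is unique, so it is odd or even whenever $U$ is. By duality, it exists and satisfies $\|V\|_q\le C$ exactly when $|\langle U,\Lambda^s\zeta\rangle|\le C\|\zeta\|_{q'}$ on $\mathcal S_0$.

We quote three textbook facts about $\mathbb R^n$.

**(M) Maximal function** [S1, Chapter I, §1 and Chapter III, §2]. The Hardy–Littlewood operator $M$ is bounded on $L^q$ for $1<q\le\infty$. If $|k(z)|\lesssim(1+|z|)^{-n-\varepsilon}$ for some $\varepsilon>0$, and $U\in L^q$, then
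$$
|k_t*U(y)|\lesssim MU(x)\qquad\text{whenever }|x-y|\le2t .
$$
If also $\int k=1$, then $k_t*U\to U$ almost everywhere as $t\to0$.

**(S) Square function** [S2, Chapter I, §6.3]. For $k\in\mathcal S_0$ and $1<q<\infty$, the operator
$$
S_kU=\Big(\int_0^\infty|k_t*U|^2\,\frac{dt}t\Big)^{1/2}
$$
is bounded on $L^q$.

**(B) Bessel potentials** [BL, Theorem 6.3.2]. For $s>0$ and $1<q<\infty$, we have $U\in(1-\Delta)^{-s/2}L^q$ if and only if $U$ and $\Lambda^sU$ lie in $L^q$. In that case $\|(1-\Delta)^{s/2}U\|_q\simeq\|U\|_q+\|\Lambda^sU\|_q$.

Fact (B) is not needed for the homogeneous estimates.

## 3. The main argument

**Proposition.** *Let $s>0$, $F\in L^{p_3}(\mathbb R^n)$ and $G\in L^{p_2}(\mathbb R^n)$, with $\Lambda^sF\in L^{p_1}$ and $\Lambda^sG\in L^{p_4}$. Put*
$$
Q=\|\Lambda^sF\|_{p_1}\|G\|_{p_2}+\|F\|_{p_3}\|\Lambda^sG\|_{p_4}.
$$
*Then $FG\in L^p+L^\infty$, and*

*(a) $\|\Lambda^s(FG)\|_p\lesssim Q$.*

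*If moreover $F,G$ are odd and $s<2+1/p$, then*

*(b) $\||x_n|^{-s}FG\|_p\lesssim Q$;*

*(c) $\|\Lambda^s(\sigma FG)\|_p\lesssim Q$.*

**Proof.** Fix a radial Schwartz function $\varphi$ with $\hat\varphi=1$ on $|\xi|\le1$ and $\hat\varphi=0$ on $|\xi|\ge2$. Define $\psi$ by $\psi_t=-t\partial_t\varphi_t$, and set
$$
\alpha=\Lambda^{-s}\psi,\qquad \beta=\Lambda^s\psi .
$$
The functions $\psi,\alpha,\beta\in\mathcal S_0$ are radial, with Fourier support in $1\le|\xi|\le2$. Testing the definition of $\Lambda^sF$ against a translate of $\alpha_t$ gives
$$
\psi_t*F=t^s\,\alpha_t*\Lambda^sF, \tag{1}
$$
and likewise for $G$.

Put $\rho_t=(\varphi_t*F)(\varphi_t*G)$. By (1) and the ordinary product rule, $-t\partial_t\rho_t=t^su_t$, where
$$
u_t=(\alpha_t*\Lambda^sF)(\varphi_t*G)+(\varphi_t*F)(\alpha_t*\Lambda^sG).
$$
Young's and Hölder's inequalities give $\|u_t\|_p\lesssim Q$. Since $\rho_t\to FG$ almost everywhere as $t\to0$, for almost every $x$ and all $R>0$ we have
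$$
FG=\int_0^R t^su_t\,\frac{dt}t+\rho_R . \tag{2}
$$
The integral converges absolutely in $L^p$ and $\rho_R$ is bounded, so $FG\in L^p+L^\infty$.

**Step 1: the whole-space estimate.** For $0<a<b<\infty$ put
$$
K=\Lambda^s(\varphi_a-\varphi_b)=\int_a^b r^{-s}\beta_r\,\frac{dr}r .
$$
For each $\zeta\in\mathcal S_0$, we have $\Lambda^s\zeta=K*\zeta$ once $a$ is small and $b$ is large. All constants below are independent of $a$ and $b$.

Let $\theta\in L^1\cap L^\infty$. The Fourier support of $\rho_{5r}$ lies in $|\xi|\le4/(5r)$, so $\beta_r*\rho_{5r}=0$. Use (2) with $R=5r$ and substitute $t=\lambda r$:
$$
\langle FG,K*\theta\rangle=\int_0^5\lambda^{s-1}\int_a^b\langle u_{\lambda r},\beta_r*\theta\rangle\,\frac{dr}r\,d\lambda .
$$
By (M) and the Cauchy–Schwarz inequality in $dr/r$, the absolute value of the inner integral is at most a constant times
$$
\int_{\mathbb R^n}\big(S_\alpha(\Lambda^sF)\,MG+MF\,S_\alpha(\Lambda^sG)\big)\,S_\beta\theta\,dx ,
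$$
uniformly in $\lambda$. Hölder's inequality, (M) and (S) give
$$
|\langle FG,K*\theta\rangle|\lesssim Q\,\|\theta\|_{p'}. \tag{3}
$$
Taking $\theta=\zeta\in\mathcal S_0$ proves (a).

**Step 2: the bilinear Hardy inequality.** Let $k$ be $\varphi$ or $\alpha$, and let $U\in L^q$ be odd, with $1<q\le\infty$. We claim that
$$
|k_t*U(x)|\lesssim\frac{x_n}{x_n+t}\,MU(x',x_n+t)\qquad(x_n>0,\ t>0). \tag{4}
$$
For $x_n\ge t$ this is (M). For $x_n<t$, the segment from $(x',0)$ to $x$ lies within distance $2t$ of $(x',x_n+t)$. On this segment, (M) applied to $\partial_nk$ gives
$$
|\partial_n(k_t*U)|\lesssim t^{-1}MU(x',x_n+t).
$$
The smooth odd function $k_t*U$ vanishes at $(x',0)$, so integration along the segment proves (4).

Apply (4) to the four factors in $u_t$. This gives
$$
|u_t(x)|\lesssim\Big(\frac{x_n}{x_n+t}\Big)^2W(x',x_n+t),\qquad W=M(\Lambda^sF)\,MG+MF\,M(\Lambda^sG).
$$
By (M) and Hölder's inequality, $\|W\|_p\lesssim Q$.

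Next, $\rho_R\to0$ pointwise as $R\to\infty$. Indeed, oddness gives
$$
|\varphi_R*F(x)|\le|x_n|\,\|\partial_n(\varphi_R*F)\|_\infty\lesssim|x_n|\,R^{-1-n/p_3}\|F\|_{p_3},
$$
and similarly for $G$. Let $R\to\infty$ in (2) and substitute $t=\lambda x_n$. For almost every $x\in\mathbb R^n_+$ we obtain
$$
\frac{|F(x)G(x)|}{x_n^{s}}\lesssim\int_0^\infty\frac{\lambda^{s-1}}{(1+\lambda)^2}\,W\big(x',(1+\lambda)x_n\big)\,d\lambda .
$$
Replacing $x_n$ by $(1+\lambda)x_n$ multiplies an $L^p$ norm by $(1+\lambda)^{-1/p}$. Since $FG$ is even, Minkowski's inequality yields
$$
\big\||x_n|^{-s}FG\big\|_p\lesssim Q\int_0^\infty\frac{\lambda^{s-1}}{(1+\lambda)^{2+1/p}}\,d\lambda . \tag{5}
$$
This integral is finite exactly when $0<s<2+1/p$, which proves (b).

**Step 3: inserting the sign.** Since $\beta$ is a Schwartz function,
$$
|K(z)|\lesssim\int_0^\infty r^{-n-s}\Big(1+\frac{|z|}r\Big)^{-n-s-1}\frac{dr}r=C|z|^{-n-s}.
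$$
If $\sigma(y)\ne\sigma(x)$, then $|x-y|\ge|x_n|$. Hence, for $\zeta\in\mathcal S_0$ and $x_n\ne0$,
$$
\big|\sigma\,(K*\zeta)-K*(\sigma\zeta)\big|(x)\lesssim\int_{|x-y|\ge|x_n|}\frac{|\zeta(y)|}{|x-y|^{n+s}}\,dy\lesssim|x_n|^{-s}M\zeta(x).
$$
The last inequality is (M) with $t=|x_n|$.

Choose $a,b$ so that $K*\zeta=\Lambda^s\zeta$. Then
$$
|\langle\sigma FG,\Lambda^s\zeta\rangle|\lesssim|\langle FG,K*(\sigma\zeta)\rangle|+\int\frac{|FG|}{|x_n|^{s}}\,M\zeta\,dx\lesssim Q\,\|\zeta\|_{p'}.
$$
Here we used (3) with $\theta=\sigma\zeta$ for the first term, and (b) and (M) for the second. This proves (c). ∎

## 4. Proof of the theorem

It remains to translate the definitions of [I] into statements on $\mathbb R^n$.

Let $\chi_j=\chi_0(2^{-j}\cdot)$, $j\in\mathbb Z$, be a smooth dyadic partition of unity on $(0,\infty)$. The test space $\mathcal Z(A)$ consists of the functions $z$ such that, for every integer $m\ge0$,
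$$
A^mz\in L^1\cap\mathcal D(A)\qquad\text{and}\qquad \|\chi_j(\sqrt A)z\|_1=O(2^{-m|j|}).
$$
Powers of $A$ act on its dual by transposition. Thus a function $f\in L^1+L^\infty$ belongs to $\dot H^s_q(A)$, with $A^{s/2}f=v\in L^q$, when
$$
\int_{\mathbb R^n_+} f\,A^{s/2}z=\int_{\mathbb R^n_+} vz\qquad\text{for all }z\in\mathcal Z(A).
$$
The inhomogeneous space is $H^s_q(A)=(1+A)^{-s/2}L^q$.

Let $E$ denote odd extension if $A=A_D$, and even extension if $A=A_N$.

**Lemma.** *Let $s>0$, $1<q<\infty$ and $f\in L^1+L^\infty$. Then $f\in\dot H^s_q(A)$ if and only if $\Lambda^sEf\in L^q$, and in that case $\Lambda^sEf=EA^{s/2}f$. Moreover, $H^s_q(A)=L^q\cap\dot H^s_q(A)$ with equivalent norms.*

**Proof.** The map $E/\sqrt2$ is unitary onto the odd (respectively even) part of $L^2(\mathbb R^n)$. It carries the form domain $H^1_0(\mathbb R^n_+)$ (respectively $H^1(\mathbb R^n_+)$) onto the corresponding part of $H^1(\mathbb R^n)$, and it preserves $\int|\nabla u|^2$. By the spectral theorem,
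$$
E\,h(\sqrt A)=h(\Lambda)E\qquad\text{for every Borel function }h. \tag{6}
$$
So $A^{s/2}f=v$ says that
$$
\langle Ef,\Lambda^sZ\rangle=\langle Ev,Z\rangle \tag{7}
$$
for all $Z\in E\mathcal Z(A)$. This class contains every element of $\mathcal S_0$ of the relevant parity. For the opposite parity both sides of (7) vanish. Hence $A^{s/2}f=v$ implies $\Lambda^sEf=Ev$.

Conversely, suppose $\Lambda^sEf\in L^q$. By parity it equals $Ev$ for some $v\in L^q$, so (7) holds on $\mathcal S_0$. Let $Z\in E\mathcal Z(A)$. Each piece $Z_j=\chi_j(\Lambda)Z$ is the convolution of $Z\in L^1$ with an element of $\mathcal S_0$, so it satisfies (7) by Fubini's theorem. By Young's inequality, the $L^1$ and $L^\infty$ norms of $Z_j$ and $\Lambda^sZ_j$ are $O(2^{(n+s)|j|}\|Z_j\|_1)$. This is summable in $j$, so $Z=\sum Z_j$ satisfies (7).

Finally, (6) gives $E(1+A)^{-s/2}=(1-\Delta)^{-s/2}E$. This extends from $L^2$ to $L^q$ because the Bessel kernel is integrable. The last assertion now follows from (B). ∎

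**Proof of the theorem.** Put $F=Ef$ and $G=Eg$. By the Lemma, they satisfy the hypotheses of the Proposition, and $Q$ is a constant multiple of the right side of the desired estimate.

In the Neumann case $E(fg)=FG$, and we apply (a). In the Dirichlet case $E(fg)=\sigma FG$, and we apply (c). In both cases the Lemma gives $fg\in\dot H^s_p(A)$ with the required bound.

For the inhomogeneous estimate, add Hölder's inequality $\|fg\|_p\le\|f\|_{p_1}\|g\|_{p_2}$ and use the last assertion of the Lemma. ∎

## 5. Sharpness

This section is not needed for the theorem. It shows that identity (1) also gives the optimality of $2+1/p$, with essentially the example used in [I].

Take an odd $F\in C_c^\infty(\mathbb R^n)$ with $F=x_n$ on the unit ball, and let $f=g=F|_{\mathbb R^n_+}$. By (B) and the Lemma, $f$ lies in every space $H^s_q(A_D)\subset\dot H^s_q(A_D)$ with $s>0$ and $1<q<\infty$.

Suppose that $fg\in\dot H^s_p(A_D)$. Then $V=\sigma F^2$ satisfies $\Lambda^sV\in L^p$, so (1) and (M) give
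$$
|\psi_t*V|\lesssim t^sM(\Lambda^sV).
$$

On the unit ball, $V$ equals $w=x_n|x_n|$. The function $\psi*w$ is odd and depends only on $x_n$. It is not zero, because its third derivative is $4\int\psi(y',x_n)\,dy'$, whose Fourier transform is $4\hat\psi(0,\xi_n)\not\equiv0$. Fix $c>0$ with $\gamma=(\psi*w)(0,c)\ne0$.

For $|x|\le1/2$, $x_n>0$ and $t=x_n/c$, the homogeneity of $w$ and the rapid decay of $\psi$ give
$$
\psi_t*V(x)=\psi_t*w(x)+O(t^3)=\gamma t^2+O(t^3).
$$
Hence $x_n^{2-s}\lesssim M(\Lambda^sV)(x)$ for all $x\in\mathbb R^n_+$ near the origin. The right side is in $L^p$, which forces $s<2+1/p$. Both Dirichlet estimates therefore fail for every $s\ge2+1/p$.
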